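\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\CP}{{\bf CP}}
\newcommand{\RP}{{\bf RP}}
\newcommand{\Sign}{{\rm Sign}}

\begin{document}

\title{Branched covers, $2$-adic signatures and cyclic actions on cohomology complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{INTRODUCTION.}

This article concerns the submanifolds of codimension two that can be fixed by a periodic diffeomorphism of a cohomology complex projective space. By a \emph{cohomology $\CP^n$} we mean a closed smooth $2n$-manifold $M$ with
\[
{\rm H}^{\bullet}(M,\Z)=\Z[x]/(x^{n+1}),\qquad \deg x=2.
\]
We always take $n\geq 2$, and we orient $M$ so that $\langle x^n,[M]\rangle=1$. A closed connected orientable submanifold $F$ of codimension two has \emph{degree} $d\geq 0$ if, for a suitable orientation, it is Poincar\'e dual to $dx$.

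The comparison of smooth actions on $M$ with linear actions on $\CP^n$ goes back to Petrie [P1]. For a circle action, $x$ restricts to a generator of the integral cohomology ring of each fixed component. For a group of prime order $p$, Smith theory gives this only modulo $p$, and the integral statement can fail. Indeed, Petrie's exotic circle actions on a cohomology $\CP^3$ (see [P2]) contain elements of prime order which fix $2$-spheres on which $x$ has degree greater than one.

The work of Dovermann [D], Masuda [M] and Dovermann--Little [DL] indicated that nothing of this kind happens in codimension two. Following Little [L], let $D_p(M)$ be the set of degrees of orientable codimension two submanifolds which are fixed by some diffeomorphism of $M$ of order $p$. The following conjecture is recorded in [L].

\medskip
\noindent\textbf{Conjecture.} \emph{For every cohomology $\CP^n$ $M$ and every prime $p$, the set $D_p(M)$ is either empty or equal to $\{1\}$.}
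\medskip

The earlier results known to us are of three kinds. The conjecture was verified in a number of low dimensions (see [D], [DL] and the account in [L]). It was proved for primes $p$ which are sufficiently large in terms of $M$ (see [D] and [M]). Finally, Little [L] studied the weaker assertion that $1\in D_p(M)$ implies $D_p(M)=\{1\}$. He proved this when $p=2$ or $n$ is odd, and also for $p=3$ when $M$ is a homotopy $\CP^{2m}$ with $m\not\equiv 0,4,7 \bmod 8$. Here we prove the conjecture in full.

The method is easiest to see when $n=2$. Suppose that $g$ has order $p$ and fixes a surface $F$ whose degree $d$ is divisible by a prime $\ell$. Then $\ell\neq p$, and the $\ell$-fold cyclic cover $\widetilde M$ of $M$ branched along $F$ carries an action of the group $\mu_{p\ell}$ of roots of unity. An element $e^{i\theta}$ of order divisible by $\ell$ fixes only $F$, so its equivariant signature is
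\[
\frac{d^2}{\ell\,\sin^2(\theta/2)}.
\]
On the other hand, the subgroup $\mu_p$ acts trivially on the rational cohomology of $\widetilde M$. Thus this expression has to take the same value at an element of order $\ell$ as at an element of order $p\ell$, which it does not.

The two signatures must agree in every dimension. In general, however, they involve the Pontryagin classes of $M$, which range over an infinite set, and we cannot separate them by comparing their sizes. We separate them $2$-adically instead. The integrality of twisted Dirac indices shows that the $L$-class of $M$ is that of $\CP^n$ multiplied by a polynomial in $4\sinh^2x$ with integer coefficients and constant term $1$. For odd $d$, the difference of the two signatures then has an expansion in which one term is $2$-adically larger than all the others, whatever the Pontryagin classes may be. Even degrees are excluded by a similar estimate on $M$ itself.

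Several of these tools are classical. The $G$-Signature Theorem of Atiyah and Singer [AS] was applied to branched covers in order to restrict codimension two submanifolds by Rokhlin [R], Hsiang--Szczarba [HS] and Thomas--Wood [TW]. Our control of the homology of a cover of prime degree is of the kind used by Casson--Gordon [CG] and Gilmer [G]. The use of ${\rm Spin}^c$ indices on a cohomology $\CP^n$ comes from [P1]. The $G$-signature formula for $M$ itself, and congruences for the signatures of its codimension two submanifolds, are the basic tools of [D], [DL] and [L].

Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a cohomology $\CP^n$, and let $g\neq 1$ be a diffeomorphism of $M$ of finite order. If $F$ is an orientable component of codimension two of the fixed set of $g$, then $F$ has degree one. In particular $D_p(M)\subseteq\{1\}$ for every prime $p$.
\end{theorem}

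When $g$ has prime order, its fixed set consists of $F$ and one further point $P$. For $\CP^n$ itself we can also determine the action at $P$. We find that the fixed point data are those of a linear action, so that the action is \emph{algebraically standard}, with no restriction on $n$ or $p$.

\begin{theorem}\label{standard}
In the situation of Theorem \ref{main}, suppose that $g$ has prime order and that the total Pontryagin class of $M$ is $(1+x^2)^{n+1}$. Then the tangent representation at $P$ is isomorphic, as a real representation, to the sum of $n$ copies of the normal representation along $F$.
\end{theorem}

All manifolds and actions in this paper are smooth, and smoothness is used in an essential way in Proposition \ref{rho}.

The paper is arranged as follows. In Sect. 2 we describe the $L$-class of $M$ and derive the $2$-adic estimates; no group action is involved there. In Sect. 3 we recall what we need from Smith theory and from the $G$-Signature Theorem, and we prove the equality of signatures on the branched cover. In Sect. 4 we first rule out even degrees and then prove the two theorems.

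\section{THE $L$-CLASS OF A COHOMOLOGY PROJECTIVE SPACE.}

\subsection{The signature functional.}

We write $L(M)$ for the Hirzebruch class, that is, the multiplicative class associated to $x/\tanh x$. For a power series $f$ in $x$, with coefficients in a field of characteristic zero, we put
\[
\Lambda_M(f)=\langle L(M)f,[M]\rangle .
\]
This functional vanishes on odd series if $n$ is even, and on even series if $n$ is odd. Throughout we use the variables
\[
t=\tanh x,\qquad \eta=e^{2x}=\frac{1+t}{1-t},\qquad
Y=\eta+\eta^{-1}-2=4\sinh^2x=\frac{4t^2}{1-t^2}.
\]
Let $\Lambda_0$ denote the functional $\Lambda_M$ for $M=\CP^n$. Here $L(M)=(x/\tanh x)^{n+1}$, so $\Lambda_0(f)$ is the residue of $f\,t^{-n-1}dx$ at the origin. Since $dx=dt/(1-t^2)$, we obtain
\begin{equation}\label{L0}
\Lambda_0(f)=\text{the coefficient of } t^n \text{ in } \frac{f}{1-t^2}.
\end{equation}
In particular $\Lambda_0$ takes $A[[t]]$ into $A$, for any subring $A$ of the field of coefficients.

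\subsection{Integrality.}

\begin{proposition}\label{rho}
For every cohomology $\CP^n$ $M$ there is a polynomial $\rho\in 1+Y\Z[Y]$ such that
\[
L(M)=\left(\frac{x}{\tanh x}\right)^{n+1}\rho(Y).
\]
Hence $\Lambda_M(f)=\Lambda_0(\rho(Y)f)$ for all $f$.
\end{proposition}

\noindent{\sl Proof.} We work in ${\rm H}^{\bullet}(M,\Q)=\Q[x]/(x^{n+1})$. Modulo $2$ we have $Sq^2x^{n-1}=(n-1)x^n$, so Wu's formula gives $w_2(M)=(n+1)x$. By the integrality theorem of Atiyah and Hirzebruch [AH] it follows that
\begin{equation}\label{index}
\langle e^{kx}e^{(n+1)x/2}\widehat A(M),[M]\rangle\in\Z\qquad\text{for all }k\in\Z .
\end{equation}
Put $a(x)=(x/2)/\sinh(x/2)$ and $s=e^x-1$, and write
\[
\widehat A(M)=a(x)^{n+1}u,\qquad u=1+u_1s+\cdots+u_ns^n,\quad u_i\in\Q.
\]
Let $\chi(f)$ be the coefficient of $x^n$ in $(x/(1-e^{-x}))^{n+1}f$. Then $\chi(e^{kx})=\binom{n+k}{n}$, and taking differences in $k$ gives $\chi(s^j)=\binom{n}{j}$. By (\ref{index}), $\chi(s^ju)$ is an integer for all $j\geq 0$. Now $\chi(s^{n-i}u)$ is the sum of $u_i$ and an integral linear combination of $1,u_1,\ldots,u_{i-1}$. Hence, by induction, every $u_i$ is an integer.

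For an integer $k$, let $\psi^k$ be the ring endomorphism of $\Q[x]/(x^{n+1})$ which sends $x$ to $kx$. The identity $x/\tanh x=a(2x)^2/a(4x)$ shows that
\[
L(M)=\frac{\psi^2(\widehat A(M))^2}{\psi^4(\widehat A(M))}
=\left(\frac{x}{\tanh x}\right)^{n+1}\rho,\qquad \rho=\frac{\psi^2(u)^2}{\psi^4(u)}.
\]
Let $B$ be the subring of $\Q[x]/(x^{n+1})$ generated by $\eta$. As $\eta-1$ is nilpotent, $1+(\eta-1)B$ is a group under multiplication. It contains $\psi^2(u)$ and $\psi^4(u)$, and therefore it contains $\rho$. Moreover $\rho$ is an even function of $x$.

It remains to see that an even element of $B$ is an integral polynomial in $Y=(\eta-1)^2\eta^{-1}$. If its lowest term in powers of $\eta-1$ is $c(\eta-1)^j$, with $0\neq c\in\Z$ and $j\leq n$, then $j$ must be even. On subtracting $cY^{j/2}$ we get an even element of $B$ which vanishes to higher order, and we conclude by induction.\hfill$\square$

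\subsection{$2$-adic estimates.}

Let $v$ denote the valuation of $\overline{\Q}_2$, normalised by $v(2)=1$, and let $O$ be the ring of integers of a finite extension of $\Q_2$.

\begin{lemma}\label{moments}
Suppose that $n=2m$. Then $\Lambda_0(Y^i)=4^i\binom{m}{i}$, and for all $i\geq 1$
\[
v(\Lambda_0(Y^i))\geq v(m)+\frac{3i}{2}.
\]
\end{lemma}

\noindent{\sl Proof.} By (\ref{L0}), $\Lambda_0(Y^i)$ is the coefficient of $t^{2m}$ in $4^it^{2i}(1-t^2)^{-i-1}$, which is $4^i\binom mi$. Since $i\binom mi=m\binom{m-1}{i-1}$ and $v(i)\leq i/2$, the inequality follows.\hfill$\square$

\medskip
The next result will provide the contradiction for odd degrees. For $H\in O[[\eta-1]]$ we write $H(1)$ and $H'(1)$ for the coefficients of $1$ and of $\eta-1$.

\begin{proposition}\label{nonzero}
Let $H\in O[[\eta-1]]$, and suppose that $H(1)$ and $H'(1)$ are both units of $O$. Then $\Lambda_0(tH)\neq 0$.
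\end{proposition}

\noindent{\sl Proof.} Suppose first that $n$ is odd. As $\eta-1=2t/(1-t)$, we have $H\equiv H(1)$ modulo $2O[[t]]$. By (\ref{L0}) we have $\Lambda_0(t)=1$. Hence $\Lambda_0(tH)\equiv H(1)$ modulo $2O$, and so $\Lambda_0(tH)$ is a unit.

Now suppose that $n=2m$. The series $Y^j$ and $(\eta-1)Y^j$ lie in $\Z[[\eta-1]]$ and have lowest terms $(\eta-1)^{2j}$ and $(\eta-1)^{2j+1}$. We may therefore write
\[
H=H_0(Y)+(\eta-1)H_1(Y),\qquad H_0,H_1\in O[[Y]].
\]
If $H_1=\sum_{i\geq 0}h_iY^i$, then $h_0=H'(1)$. Since $t(\eta-1)=\frac12(1+t)Y$, the even part of $tH$ is $\frac12YH_1(Y)$. Thus by Lemma \ref{moments}
\[
\Lambda_0(tH)=2m\,h_0+\frac12\sum_{i=2}^{m}h_{i-1}\Lambda_0(Y^i).
\]
The first term has valuation exactly $v(m)+1$, while every other term has valuation at least $v(m)+2$. The sum is therefore non-zero.\hfill$\square$

\section{SIGNATURES OF BRANCHED COVERS.}

In this section and the next, $g$ is a diffeomorphism of $M$ of prime order $p$, and $F$ is an orientable component of its fixed set of dimension $2n-2$ and degree $d$.

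\subsection{The fixed set.}

We use the following result of Smith theory (see Theorems 3.1 and 3.2 in Chapter VII of [B]). If the fixed set of $g$ is non-empty, then one of two things happens.
\begin{itemize}
\item[(i)] Each component $F_i$ has the mod $p$ cohomology ring of some $\CP^{n_i}$, this ring is generated by the restriction of $x$, and $\sum_i(n_i+1)=n+1$.
\item[(ii)] The prime $p$ is $2$, and the fixed set has the mod $2$ cohomology ring of $\RP^n$.
\end{itemize}

\begin{lemma}\label{smith}
(a) The fixed set of $g$ is the disjoint union of $F$ and a point $P$.

(b) The degree $d$ is prime to $p$, and ${\rm H}^{\bullet}(F,\Q)=\Q[x]/(x^n)$.

(c) The map $g$ acts trivially on ${\rm H}^{\bullet}(M,\Z)$.
\end{lemma}

\noindent{\sl Proof.} In case (ii) we would have $2n-2=n$, and $F$ would be the non-orientable surface $\RP^2$. So we are in case (i), with $n_i=n-1$ for the component $F$. This leaves exactly one further component. It is a closed mod $p$ acyclic manifold, which is orientable if $p$ is odd, and so it is a point.

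Since $x$ generates ${\rm H}^{\bullet}(F,\F_p)$, the integer $d=\langle x^{n-1},[F]\rangle$ is prime to $p$. In particular $1,x,\ldots,x^{n-1}$ are non-zero in ${\rm H}^{\bullet}(F,\Q)$. They span this space, as the rational Betti numbers are bounded by the mod $p$ Betti numbers. Finally $g^*x=\pm x$, and restriction to $F$ shows that the sign is $+$.\hfill$\square$

\medskip
We give the normal bundle $\nu$ of $F$ the structure of a complex line bundle with $c_1(\nu)=dx|_F$. Then $g$ acts on $\nu$ as multiplication by a primitive $p$-th root of unity, which we denote by $\zeta$. The class $L(F)$ is the restriction of $L(M)\tanh(dx)/(dx)$, and $F$ is dual to $dx$. Hence for every power series $f$ in $x$
\begin{equation}\label{LF}
\langle L(F)f,[F]\rangle=\Lambda_M(\tanh(dx)f).
\end{equation}

\subsection{The $G$-Signature Theorem.}

Let $h$ be an orientation preserving diffeomorphism of finite order of a closed oriented $2n$-manifold $X$. The equivariant signature $\Sign(h,X)$ is defined for both parities of $n$, and it depends only on the action of $h$ on ${\rm H}^n(X,\R)$ together with the intersection form. By Theorem 6.12 of [AS] it is a sum of contributions from the components of the fixed set. We need two kinds of contribution, which we give in the normalisation of [HZ].

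An oriented component $N$ of codimension two, whose normal line bundle has first Chern class $y$ and is acted on by the scalar $\omega\neq 1$, contributes
\[
\left\langle L(N)\,\frac{\omega e^{2y}+1}{\omega e^{2y}-1},\,[N]\right\rangle .
\]
An isolated fixed point contributes $\prod_{j=1}^n(\omega_j+1)/(\omega_j-1)$, where $\omega_1,\ldots,\omega_n$ are the eigenvalues of $h$ for an invariant complex structure on the tangent space which induces the given orientation.

If $N=F$ and $y=kx|_F$ in rational cohomology, then by (\ref{LF}) the first contribution is
\begin{equation}\label{Sk}
S_k(\omega)=\Lambda_M\left(\tanh(dx)\,\frac{\omega\eta^k+1}{\omega\eta^k-1}\right).
\end{equation}

We first apply the theorem to $M$ itself, for odd $p$. Let $\zeta^{k_1},\ldots,\zeta^{k_n}$ be the eigenvalues of $g$ at $P$, and for $a$ prime to $p$ put
\[
U_a=\prod_{j=1}^n\frac{\zeta^{ak_j}+1}{\zeta^{ak_j}-1}.
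\]
By Lemma \ref{smith}(c) we have $\Sign(g^a,M)=\Lambda_M(1)$; both sides are $1$ for even $n$ and $0$ for odd $n$. Thus $U_a=\Lambda_M(1)-S_d(\zeta^a)$. On substituting $\tanh(dx)=(\eta^d-1)/(\eta^d+1)$, this becomes
\begin{equation}\label{Ua}
U_a=\Lambda_M\left(\frac{2(\zeta^a-1)\,\eta^d}{(\eta^d+1)(\zeta^a\eta^d-1)}\right).
\end{equation}

\subsection{The branched cover.}

Suppose now that a prime $\ell$ divides $d$. Then $\ell\neq p$ by Lemma \ref{smith}. We write $d=k\ell$.

\begin{lemma}\label{cover}
There is a closed oriented $2n$-manifold $\widetilde M$, containing $F$, with a smooth orientation preserving action of $\mu_{p\ell}=\mu_p\times\mu_\ell$, such that:

(a) the group $\mu_\ell$ fixes $F$ and acts freely on its complement, the quotient of the pair $(\widetilde M,F)$ by $\mu_\ell$ is $(M,F)$, and $\mu_p$ acts on this quotient as the group generated by $g$;

(b) the normal bundle of $F$ in $\widetilde M$ is a complex line bundle $\lambda$ with $\lambda^{\otimes\ell}\cong\nu$, on which $\mu_{p\ell}$ acts by scalar multiplication.
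\end{lemma}

\noindent{\sl Proof.} Put $W=M\setminus F$. In the exact sequence
\[
{\rm H}_2(M,\Z)\rightarrow{\rm H}_2(M,W;\Z)\rightarrow{\rm H}_1(W,\Z)\rightarrow 0
\]
the first two groups are infinite cyclic, and the first map is intersection with $F$. Hence ${\rm H}_1(W,\Z)$ is cyclic of order $d$ and is generated by a meridian of $F$. Let $\widetilde W\rightarrow W$ be the connected $\ell$-fold cyclic cover. Since $g$ preserves the class of the meridian, it lifts to $\widetilde W$. Let $\Gamma$ be the group of all lifts of the powers of $g$; it has order $p\ell$.

Identify an invariant tubular neighbourhood of $F$ equivariantly with the disc bundle of $\nu$. Over the circle bundle $S(\nu)$, the cover restricts to the connected $\ell$-fold cover of each fibre. It is therefore the $\ell$-th power map $S(\lambda)\rightarrow S(\nu)$ for a line bundle $\lambda$ with $\lambda^{\otimes\ell}\cong\nu$. The $p\ell$ scalars in $\mu_{p\ell}$ act on the connected space $S(\lambda)$ as lifts of the powers of $g$, so they account for all such lifts. This identifies $\Gamma$ with $\mu_{p\ell}$, and the group of deck transformations with $\mu_\ell$. We obtain $\widetilde M$ by gluing the disc bundle of $\lambda$ to $\widetilde W$ along its punctured discs.\hfill$\square$

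\begin{proposition}\label{trivial}
The group $\mu_p$ acts trivially on ${\rm H}_{\bullet}(\widetilde M,\Q)$.
\end{proposition}

\noindent{\sl Proof.} Choose an equivariant triangulation of $\widetilde M$ in which $F$ is a subcomplex (see [I]), and put $C=C_{\bullet}(\widetilde M,F;\Z_{(\ell)})$. The group ring $R=\Z_{(\ell)}[\mu_\ell]$ is a local ring with residue field $\F_\ell$. By Lemma \ref{cover}(a), $C$ is a bounded complex of finitely generated free $R$-modules, and $C\otimes_R\F_\ell$ computes ${\rm H}_{\bullet}(M,F;\F_\ell)$.

Since $p\neq\ell$, the idempotent
\[
e=1-\frac1p\sum_{\xi\in\mu_p}[\xi]
\]
of the group ring $\Z_{(\ell)}[\mu_p]$ acts $R$-linearly on $C$. Thus $eC$ is again a bounded complex of finitely generated free $R$-modules. Now $e$ annihilates ${\rm H}_{\bullet}(F,\F_\ell)$, and by Lemma \ref{smith}(c) it annihilates ${\rm H}_{\bullet}(M,\F_\ell)$. Multiplication by $e$ is an exact functor, so the homology sequence of the pair gives $e{\rm H}_{\bullet}(M,F;\F_\ell)=0$. In other words, $eC\otimes_R\F_\ell$ is acyclic.

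By Nakayama's lemma $eC$ is acyclic, and therefore $e{\rm H}_{\bullet}(\widetilde M,F;\Q)=0$. As $e{\rm H}_{\bullet}(F,\Q)=0$, it follows that $e{\rm H}_{\bullet}(\widetilde M,\Q)=0$, as required.\hfill$\square$

\begin{proposition}\label{equal}
If $\gamma$ is a primitive $\ell$-th root of unity, then
\[
\Lambda_M\left(\frac{\tanh(dx)\,\eta^k}{(\gamma\eta^k-1)(\zeta\gamma\eta^k-1)}\right)=0 .
\]
\end{proposition}

\noindent{\sl Proof.} Let $\omega$ be either $\gamma$ or $\zeta\gamma$. Then $\omega^p$ generates $\mu_\ell$, so the fixed set of $\omega$ on $\widetilde M$ is exactly $F$. In rational cohomology $c_1(\lambda)=kx|_F$, and hence $\Sign(\omega,\widetilde M)=S_k(\omega)$. By Proposition \ref{trivial}, $\gamma$ and $\zeta\gamma$ act in the same way on the real cohomology of $\widetilde M$. Therefore $S_k(\gamma)=S_k(\zeta\gamma)$. The result now follows from (\ref{Sk}) and the identity
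\[
\frac{\gamma\eta^k+1}{\gamma\eta^k-1}-\frac{\zeta\gamma\eta^k+1}{\zeta\gamma\eta^k-1}
=\frac{2(\zeta-1)\gamma\,\eta^k}{(\gamma\eta^k-1)(\zeta\gamma\eta^k-1)}.\qquad\square
\]

\section{THE DEGREE OF THE FIXED SUBMANIFOLD.}

We fix an embedding of $\overline{\Q}$ into $\overline{\Q}_2$. For a root of unity $\omega$, the element $1-\omega$ is then a $2$-adic unit unless the order of $\omega$ is a power of $2$.

\subsection{Even degrees.}

Suppose that $p$ is odd, and put
\[
\beta_a=\frac{\zeta^a}{(\zeta^a-1)^2}\quad(1\leq a\leq p-1),\qquad w=v(p^2-1).
\]
The $\beta_a$ are $2$-adic units, and $w\geq 3$. We shall need the following bound for their power sums.

\begin{lemma}\label{sums}
For every $j\geq 1$, the sum $\sum_{a=1}^{p-1}(2\beta_a)^j$ has valuation at least $w-1$.
\end{lemma}

\noindent{\sl Proof.} Put $h=(p-1)/2$. We have $\beta_{p-a}=\beta_a$, and the numbers $\beta_1,\ldots,\beta_h$ are the numbers $-1/(4\sin^2(\pi b/p))$ for $1\leq b\leq h$, in some order. Comparing zeros and constant terms, and then using the classical expansion of $\sinh px$ in powers of $\sinh x$, we get
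\[
\prod_{a=1}^{h}(1-\beta_aY)=\frac{\sinh px}{p\sinh x}
=\sum_{j=0}^{h}\frac{(p^2-1^2)(p^2-3^2)\cdots(p^2-(2j-1)^2)}{(2j+1)!}\left(\frac Y4\right)^j .
\]
Put $Y=2X$, and call the resulting polynomial $\Phi(X)$. Every factor $p^2-(2i-1)^2$ is divisible by $8$, and $v((2j+1)!)\leq 2j-1$ for $j\geq1$. So for $j\geq 1$ the coefficient of $X^j$ in $\Phi$ has valuation at least
\[
w+3(j-1)-(2j-1)-j=w-2 .
\]
Since $\Phi(0)=1$, it follows that all the coefficients of
\[
-\frac{X\Phi'(X)}{\Phi(X)}=\sum_{j\geq 1}X^j\sum_{a=1}^{h}(2\beta_a)^j
\]
have valuation at least $w-2$. The sums over $1\leq a\leq p-1$ are twice these coefficients.\hfill$\square$

\begin{proposition}\label{odd}
The degree $d$ is odd.
\end{proposition}

\noindent{\sl Proof.} Suppose that $d$ is even. Then $p$ is odd, by Lemma \ref{smith}(b).

\medskip
Case 1. \emph{$n$ is odd.} The binomial coefficients $\binom dj$ with $j$ odd are all even, and so
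\[
\tanh(dx)=\frac{\sum_{j\ {\rm odd}}\binom djt^j}{\sum_{j\ {\rm even}}\binom djt^j}\in 2\Z[[t]].
\]
By (\ref{LF}) and Proposition \ref{rho}, the signature of $F$ is $\Lambda_0(\rho(Y)\tanh(dx))$, which is therefore even. But $F$ has signature $\pm1$, by Lemma \ref{smith}(b).

\medskip
Case 2. \emph{$n=2m$.} Put $Y_d=\eta^d+\eta^{-d}-2$. For any $\omega\neq 1$, the even part of the series $2(\omega-1)\eta^d/((\eta^d+1)(\omega\eta^d-1))$ is
\[
\frac{(\omega-1)^2\eta^d}{(\omega\eta^d-1)(\omega-\eta^d)}=\frac{(\omega-1)^2}{(\omega-1)^2-\omega Y_d}.
\]
Hence (\ref{Ua}) reads
\begin{equation}\label{Uq}
U_a=\Lambda_M\left(\frac{1}{1-\beta_aY_d}\right)=1+\sum_{j=1}^{m}q_j\beta_a^j,
\qquad q_j=\Lambda_0(\rho(Y)Y_d^j).
\end{equation}

Since $d$ is even, $Y_d=(\eta^{d/2}-\eta^{-d/2})^2$ is divisible in $\Z[Y]$ by $(\eta-\eta^{-1})^2=4Y+Y^2$. Thus $\rho(Y)Y_d^j$ is an integral linear combination of terms $4^rY^i$ with $0\leq r\leq j$ and $i\geq 2j-r$. By Lemma \ref{moments}, for $j\geq 1$,
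\[
v(q_j)\geq \min_{0\leq r\leq j}\left(2r+v(m)+\tfrac32(2j-r)\right)=v(m)+3j\geq v(m)+2+j .
\]
So (\ref{Uq}) takes the form
\[
U_a=1+2^{v(m)+2}\,\Psi(2\beta_a),
\]
where $\Psi\in X\Z[X]$ does not depend on $a$.

We now take $2$-adic logarithms. As $4^{i-1}/i\in\Z_2$ for all $i\geq 1$, there are $c_j\in\Z_2$, independent of $a$, such that
\[
\log U_a=2^{v(m)+2}\sum_{j\geq 1}c_j(2\beta_a)^j .
\]
Summing over $a$ and applying Lemma \ref{sums}, we find that
\begin{equation}\label{lower}
v\left(\log\prod_{a=1}^{p-1}U_a\right)\geq v(m)+w+1 .
\end{equation}
On the other hand, $\prod_{a=1}^{p-1}(\zeta^a+1)=1$ and $\prod_{a=1}^{p-1}(\zeta^a-1)=p$. The definition of $U_a$ therefore gives
\[
\prod_{a=1}^{p-1}U_a=p^{-n}=(p^2)^{-m}.
\]
Since $p^2\equiv 1\bmod 8$, the logarithm of this number has valuation exactly $v(m)+w$. This contradicts (\ref{lower}).\hfill$\square$

\subsection{Proof of Theorem \ref{main}.}

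We first reduce to the case of prime order. Choose a Riemannian metric which is invariant under $g$. Then $g$ acts on a normal plane of $F$ as an orthogonal map without non-zero fixed vectors, that is, as a rotation. Since $M$ is connected, this rotation has the same order as $g$. Hence $F$ is also a component of the fixed set of any power of $g$ which has prime order. We may thus assume that $g$ has prime order $p$.

By Proposition \ref{odd}, $d$ is odd. Suppose that $d>1$, and write $d=k\ell$ with $\ell$ prime; both $k$ and $\ell$ are then odd. Let $\gamma$ be a primitive $\ell$-th root of unity, and let $O$ be the ring of integers of $\Q_2(\zeta,\gamma)$. The roots of unity $\gamma$, $\zeta\gamma$ and $\zeta\gamma^2$ all have order divisible by $\ell$. Hence
\begin{equation}\label{units}
1-\gamma,\quad 1-\zeta\gamma,\quad 1-\zeta\gamma^2\quad\text{are units of } O .
\end{equation}
Because $d$ is odd, we can write
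\[
\kappa=\frac{\tanh(dx)}{\tanh x}=\frac{1+\eta+\cdots+\eta^{d-1}}{1-\eta+\cdots+\eta^{d-1}} .
\]
The denominator takes the value $1$ at $\eta=1$. So $\kappa$ lies in $\Z[[\eta-1]]$, and $\kappa(1)=d$. Now put
\[
H=\frac{\rho(Y)\,\kappa\,\eta^k}{(\gamma\eta^k-1)(\zeta\gamma\eta^k-1)} .
\]
By (\ref{units}) we have $H\in O[[\eta-1]]$, and Propositions \ref{rho} and \ref{equal} show that
\begin{equation}\label{zero}
\Lambda_0(tH)=0 .
\end{equation}

The series $\rho(Y)$ and $\kappa$ are invariant under $\eta\mapsto\eta^{-1}$, so their derivatives with respect to $\eta$ vanish at $\eta=1$. Therefore
\[
H(1)=\frac{d}{(\gamma-1)(\zeta\gamma-1)}
\]
and
\[
\frac{H'(1)}{H(1)}=k\left(1-\frac{\gamma}{\gamma-1}-\frac{\zeta\gamma}{\zeta\gamma-1}\right)
=\frac{k\,(1-\zeta\gamma^2)}{(\gamma-1)(\zeta\gamma-1)} .
\]
As $d$ and $k$ are odd, (\ref{units}) shows that $H(1)$ and $H'(1)$ are units. Proposition \ref{nonzero} now contradicts (\ref{zero}). Hence $d=1$.\hfill$\square$

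\subsection{Proof of Theorem \ref{standard}.}

The remaining argument follows the treatment of lens spaces by Atiyah and Bott in [AB].

If $p=2$, then $g$ acts as $-1$ on both representations, and there is nothing to prove. Suppose that $p$ is odd. After replacing $g$ by a power we may assume that $\zeta=e^{2\pi i/p}$. By hypothesis $\Lambda_M=\Lambda_0$, and by Theorem \ref{main} we have $d=1$. Put $\alpha_a=(\zeta^a+1)/(\zeta^a-1)$. Then (\ref{Ua}) and (\ref{L0}) give
\[
U_a=\Lambda_0\left(\frac{1-t^2}{1+\alpha_at}\right)=(-\alpha_a)^n .
\]
Consider the function $f(a)=\log|\alpha_a|$ on the group $\Delta=(\Z/p)^{\times}/\{\pm1\}$, where the logarithm is now the real one. We have shown that
\begin{equation}\label{fourier}
\sum_{j=1}^nf(ak_j)=nf(a)\qquad\text{for all }a\in\Delta .
\end{equation}
We have $f(a)=b(2a)-2b(a)$, where $b(a)=\log|1-\zeta^a|$. So for a non-trivial character $\phi$ of $\Delta$
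\[
\sum_{a\in\Delta}\overline{\phi}(a)f(a)=(\phi(2)-2)\sum_{a\in\Delta}\overline{\phi}(a)b(a).
\]
The sum on the right is a non-zero multiple of the Dirichlet $L$-value $L(1,\phi)$, and hence is non-zero (see Chapter 4 of [W]). Multiplying (\ref{fourier}) by $\overline{\phi}(a)$ and summing over $a$, we obtain
\[
\sum_{j=1}^n\phi(k_j)=n .
\]
Thus $\phi(k_j)=1$ for every $j$ and every $\phi$, which means that $k_j\equiv\pm1\bmod p$ for all $j$. This is the assertion of the theorem.\hfill$\square$

\section{REFERENCES}

\noindent [AB] M. F. Atiyah, R. Bott, A Lefschetz fixed point formula for elliptic complexes II. Applications, Annals of Math. 88 (1968).\smallskip

\noindent [AH] M. F. Atiyah, F. Hirzebruch, Riemann--Roch theorems for differentiable manifolds, Bull. Amer. Math. Soc. 65 (1959).\smallskip

\noindent [AS] M. F. Atiyah, I. M. Singer, The index of elliptic operators III, Annals of Math. 87 (1968).\smallskip

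\noindent [B] G. E. Bredon, Introduction to compact transformation groups, Academic Press, 1972.\smallskip

\noindent [CG] A. J. Casson, C. McA. Gordon, On slice knots in dimension three, Proc. Symp. Pure Math. 32, part 2 (1978).\smallskip

\noindent [D] K. H. Dovermann, Rigid cyclic group actions on cohomology complex projective spaces, Math. Proc. Cambridge Philos. Soc. 101 (1987).\smallskip

\noindent [DL] K. H. Dovermann, R. D. Little, Involutions of cohomology complex projective space with codimension-two fixed points, Indiana Univ. Math. J. 41 (1992).\smallskip

\noindent [G] P. M. Gilmer, Configurations of surfaces in 4-manifolds, Trans. Amer. Math. Soc. 264 (1981).\smallskip

\noindent [HS] W. C. Hsiang, R. H. Szczarba, On embedding surfaces in four-manifolds, Proc. Symp. Pure Math. 22 (1971).\smallskip

\noindent [HZ] F. Hirzebruch, D. Zagier, The Atiyah--Singer theorem and elementary number theory, Publish or Perish, 1974.\smallskip

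\noindent [I] S. Illman, Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group, Math. Ann. 233 (1978).\smallskip

\noindent [L] R. D. Little, Cohomology complex projective space with degree one codimension-two fixed submanifolds, Pacific J. Math. 173 (1996).\smallskip

\noindent [M] M. Masuda, Smooth group actions on cohomology complex projective spaces with a fixed point component of codimension 2, in A f\^ete of topology, Academic Press, 1988.\smallskip

\noindent [P1] T. Petrie, Smooth $S^1$ actions on homotopy complex projective spaces and related topics, Bull. Amer. Math. Soc. 78 (1972).\smallskip

\noindent [P2] T. Petrie, Exotic $S^1$ actions on $CP^3$ and related topics, Invent. Math. 17 (1972).\smallskip

\noindent [R] V. A. Rokhlin, Two-dimensional submanifolds of four-dimensional manifolds, Funct. Anal. Appl. 5 (1971).\smallskip

\noindent [TW] E. Thomas, J. Wood, On manifolds representing homology classes in codimension 2, Invent. Math. 25 (1974).\smallskip

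\noindent [W] L. C. Washington, Introduction to cyclotomic fields, second edition, Springer GTM 83, 1997.

\end{document}
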